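\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\R}{\mathbb{R}}

\title{Primitive Groups Synchronize Every Fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation group $G$ of degree $n$ \emph{synchronizes} a map $t$ if $\langle G,t\rangle$ contains a constant map. Ara\'ujo, Bentz and Cameron asked whether primitive groups synchronize all maps of non-uniform kernel. The answer is negative, but it is conjectured to be positive for maps of rank greater than $n/2$. For an arbitrary primitive group this is known for ranks at least $n-4$ and for some special kernel types.

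We prove the conjecture, throughout its range of ranks, for \emph{folds}: idempotents whose kernel classes have at most two points. In fact a transitive group is primitive if and only if it synchronizes every fold, and ``two'' cannot be replaced by ``three''. It follows that a non-null vertex-primitive graph on $n$ vertices either is a core or has a core with at most $n/3$ vertices, and this bound is attained infinitely often. The proof shows that a fold which is not synchronized gives rise to a finite real reflection group acting on an eigenspace of a graph. It does not use the classification of finite simple groups. The conjecture for general maps remains open.

\medskip
\noindent{\em Mathematics Subject Classification\/}: 20B15, 20M20, 05C60, 20F55, 68Q70.
\end{abstract}

\section{Introduction}

A coin is hidden under one of five cups, which stand at the corners of a regular pentagon and are numbered $0,\ldots,4$. You may not look, but you may give orders to an assistant who can. On the order TURN, the assistant moves the coin to the next cup. On the order FOLD, the assistant acts as if folding the pentagon along an axis: a coin under cup $4$ goes to cup $1$, a coin under cup $3$ goes to cup $2$, and any other coin stays where it is. After (FOLD, TURN, FOLD, TURN, FOLD) you know that the coin is under cup $2$.

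Now play with six cups, folding $5$ onto $1$ and $4$ onto $2$. This time no sequence of orders will locate the coin, since two coins that start on cups of opposite parity remain on cups of opposite parity. The rotations of the hexagon preserve a partition of the cups, and those of the pentagon do not. We shall show that this is the only possible obstruction. If the reversible moves preserve no non-trivial partition, then the coin can be found, however many pairs of cups the fold merges and however those pairs are chosen.

In the language of automata, a successful sequence of orders is a \emph{reset word}. In the language of semigroups, let $X$ be a set of size $n$, let $G$ be a permutation group on $X$, and let $t\colon X\to X$ be a non-invertible map. We say that $G$ \emph{synchronizes} $t$ if $\langle G,t\rangle$ contains a constant map. The \emph{rank} of $t$ is the size of its image. Its \emph{kernel} is the partition of $X$ into inverse images of points, and is \emph{uniform} if all its classes have the same size. A basic question of the subject is which maps are synchronized by every primitive group. For background see the surveys \cite{acs,cam}.

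Rystsov \cite{rys} showed, in effect, that a transitive group is primitive if and only if it synchronizes every map of rank $n-1$. Neumann \cite{neu} showed that primitive groups synchronize maps of rank $2$, and that a primitive group which fails to synchronize some map also fails on a uniform one. This led Ara\'ujo, Bentz and Cameron \cite{abc} to ask whether every primitive group is \emph{almost synchronizing}, that is, synchronizes all maps of non-uniform kernel. Roberson's theorem on strongly regular graphs \cite{rob19} gives a positive answer for groups of permutation rank $3$. In general the answer is negative, as Ara\'ujo, Bentz, Cameron, Royle and Schaefer \cite{abcrs} showed with maps of rank as small as $5$.

A non-invertible map of rank greater than $n/2$ is necessarily non-uniform. In this range the original question survives (see \cite{abcrs,acs}).

\begin{conj}\label{conj}
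A primitive group of degree $n$ synchronizes every map whose rank lies strictly between $n/2$ and $n$.
\end{conj}

For an arbitrary primitive group, this was proved for rank $n-2$ in \cite{ac} and for ranks $n-3$ and $n-4$ in \cite{abcrs}. It is also known for the kernel types $(p,1,\ldots,1)$, $(p,2,1,\ldots,1)$ and $(p,3,1,\ldots,1)$, and when one class is large enough compared with the other non-singleton classes \cite{ac,abcrs,sv}. These results come from comparing the neighbourhoods of merged vertices in a graph. For maps that merge $k$ disjoint pairs of points and nothing else, they reach $k=4$.

Call a map $e$ a \emph{fold} if $e^2=e$, $e\ne1$, and every kernel class of $e$ has at most two points. Thus a fold is specified by any non-empty collection of disjoint ordered pairs: it sends the first point of each pair to the second and fixes all other points. There are folds of every rank $r$ with $n/2\le r<n$. Our main result is the following.

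\begin{theorem}\label{main}
A finite transitive permutation group is primitive if and only if it synchronizes every fold.
\end{theorem}

To our knowledge, this is the first result for arbitrary primitive groups that covers a class of maps across the whole range of Conjecture~\ref{conj} with kernel classes of bounded size. It is sharp, in that infinitely many primitive groups fail to synchronize an idempotent whose classes have size $3$.

Theorem~\ref{main} does not settle the conjecture. It says nothing about maps with a class of size at least $3$. Among maps with classes of size at most $2$, it covers those for which some $G$-translate of the image is a section for the kernel (Corollary~\ref{cor:regular}), but not the others.

The proof has two steps. First we show that if a fold is not synchronized, then the involution which swaps its merged pairs can be adjoined to the monoid without producing a constant map. This involution is then an automorphism of an invariant graph. Secondly we use the Perron--Frobenius theorem to show that, for a minimal fold of this graph, the involution acts as a reflection on the eigenspace of the second largest eigenvalue. The conjugates of the fold then push every vertex into one closed chamber of a finite reflection group. By primitivity that chamber contains only one vertex.

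Several ingredients have precedents. The passage from monoids to graphs is that of \cite{ck,abc}, and the representation of a graph in one of its eigenspaces goes back to Godsil \cite{god}. The degree count in Lemma~\ref{lem:opposite} is close to Roberson's analysis of vertex-transitive graphs whose core has half as many vertices \cite{rob13}. It is a classical theme that reflections in separating mirrors generate Coxeter groups (see \cite{dav}), and Conlon and Lee \cite{cl} use the foldings of a finite reflection group to construct graphs with strong folding properties. Here we go in the other direction, starting from a single map with no symmetry assumed of it and producing the reflection group.

\section{Notation and preliminary results}

All sets are finite and $|X|\ge2$. Maps are written on the right. Graphs are simple and undirected, with vertex set $X$, and adjacency is written $x\sim y$. A graph is \emph{non-null} if it has an edge, and \emph{vertex-primitive} if its automorphism group is primitive. A non-null vertex-primitive graph is regular, and it is connected because its components are blocks. A \emph{section} for a partition is a set meeting each class exactly once.

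For a transformation monoid $M$ on $X$, let $\Gr(M)$ be the graph in which $x\sim y$ when $xm\ne ym$ for all $m\in M$. The first lemma is standard \cite{abc}.

\begin{lemma}\label{lem:graph}
A monoid $M$ contains no constant map if and only if $M\subseteq\End(\Gamma)$ for some non-null graph $\Gamma$. The permutations in $M$ are then automorphisms of $\Gamma$.
\end{lemma}

\begin{proof}
A constant map is not an endomorphism of a non-null graph. Conversely, $M\subseteq\End(\Gr(M))$ by definition. If $M$ contains no constant map, then the image of an element of minimum rank has at least two points. No element of $M$ merges two of these points, so $\Gr(M)$ is non-null. Finally, a bijective endomorphism of a finite graph is an automorphism.
\end{proof}

We also need a linear form of this criterion. For $v\in\R^X$ and a map $m$, let $m^*v$ be the function $x\mapsto v(xm)$.

\begin{lemma}\label{lem:linear}
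Let $M$ be a transformation monoid containing a transitive group $G$. Then $M$ contains no constant map if and only if there is a non-zero subspace $V\le\R^X$ which contains no non-zero constant function and satisfies $m^*V\subseteq V$ for all $m\in M$.
\end{lemma}

\begin{proof}
Suppose that $V$ exists and that $m\in M$ is constant, with value $x_0$. For $v\in V$ and $g\in G$, the function $(mg)^*v$ lies in $V$ and is constant with value $v(x_0g)$. Hence $v(x_0g)=0$. By transitivity $V=0$, a contradiction.

Conversely, let $r\ge2$ be the minimum rank in $M$, and let $\mathcal S$ be the set of images of the elements of rank $r$. Every $m\in M$ is injective on every $S\in\mathcal S$, and $Sm\in\mathcal S$. Therefore the subspace
\[
V=\Bigl\{v\in\R^X:\ \sum_{x\in S}v(x)=0\text{ for all }S\in\mathcal S\Bigr\}
\]
is invariant under every $m^*$. It contains no non-zero constant function. If $m$ has rank $r$, then every $S\in\mathcal S$ is a section for the kernel of $m$. So the difference of the characteristic functions of two kernel classes of $m$ is a non-zero element of $V$.
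\end{proof}

Give $\R^X$ its standard inner product, and let a permutation $h$ act on it orthogonally by $(vh)(x)=v(xh^{-1})$.

\begin{lemma}\label{lem:embed}
Let $\Gamma$ be a non-null vertex-primitive graph, and let $H=\Aut(\Gamma)$. Let $U$ be the eigenspace of the second largest eigenvalue of the adjacency matrix. For $x\in X$, let $\theta(x)$ be the orthogonal projection onto $U$ of the characteristic function of $\{x\}$. Then:
\begin{itemize}
\item[(a)] $\theta(xh)=\theta(x)h$ and $\langle\theta(x),u\rangle=u(x)$ for all $x\in X$, $h\in H$ and $u\in U$;
\item[(b)] $\theta$ is injective, and $H$ acts faithfully on $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $U$ is $H$-invariant. Since $\Gamma$ is connected and regular, its largest eigenvalue is simple and belongs to the constant functions. Thus $U$ contains a non-constant function, and by (a) the map $\theta$ is not constant. The fibres of $\theta$ form an $H$-invariant partition, so they are singletons. An element of $H$ acting trivially on $U$ fixes every $\theta(x)$, and hence every $x$.
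\end{proof}

We quote two classical theorems. The first is the Perron--Frobenius theorem for graphs \cite[Section 8.8]{gr}: the largest eigenvalue of the adjacency matrix of a connected graph is simple, and has an eigenvector with all entries positive. This includes the graph with one vertex.

The second describes a fundamental domain for a finite reflection group. For a unit vector $\beta$ in a Euclidean space $U$, write $s_\beta$ for the reflection $u\mapsto u-2\langle u,\beta\rangle\beta$.

\begin{theorem}[{\cite[Section 1.12]{hum}}]\label{thm:chamber}
Let $\Phi$ be a finite set of unit vectors in $U$ which is invariant under $s_\beta$ for every $\beta\in\Phi$, and let $W$ be the group generated by these reflections. Let $c\in U$ be orthogonal to no member of $\Phi$, and put $\Phi^+=\{\beta\in\Phi:\langle\beta,c\rangle>0\}$. Then every $W$-orbit on $U$ meets the set
\[
D=\{u\in U:\ \langle u,\beta\rangle\ge0\text{ for all }\beta\in\Phi^+\}
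\]
in exactly one point.
\end{theorem}

\section{From folds to automorphisms}

Let $e$ be a fold. Throughout, $P$ denotes the set of points moved by $e$, $Q=Pe$, and $Z=X\setminus(P\cup Q)$. The sets $P$ and $Q$ are disjoint and non-empty, and $e$ maps $P$ bijectively onto $Q$.

The \emph{involution of $e$} is the permutation $\sigma$ that interchanges $p$ and $pe$ for each $p\in P$ and fixes $Z$ pointwise. The \emph{opposite fold} is $e'=e\sigma$; it agrees with $\sigma$ on $Q$ and fixes all other points.

\begin{lemma}\label{lem:opposite}
If a fold $e$ is an endomorphism of a regular graph $\Gamma$, then so is $e'$.
\end{lemma}

\begin{proof}
Let $d$ be the valency. Write $\varepsilon(S)$ for the number of edges inside $S$, and $\varepsilon(S,T)$ for the number of edges between disjoint sets $S$ and $T$. Then
\begin{align*}
d|P|&=2\varepsilon(P)+\varepsilon(P,Z)+\varepsilon(P,Q),\\
d|Q|&=2\varepsilon(Q)+\varepsilon(Q,Z)+\varepsilon(P,Q).
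\end{align*}
On $P\cup Z$ the endomorphism $e$ agrees with the permutation $\sigma$. Hence $\varepsilon(P)\le\varepsilon(Q)$ and $\varepsilon(P,Z)\le\varepsilon(Q,Z)$. Since $|P|=|Q|$, both inequalities are equalities. So $\sigma$ induces an isomorphism between the induced subgraphs on $P\cup Z$ and on $Q\cup Z$.

Now $e$ maps every edge of $\Gamma$ to an edge inside $Q\cup Z$, and $\sigma$ maps every such edge to an edge. Thus $e'=e\sigma$ is an endomorphism.
\end{proof}

The involution $\sigma$ need not be an automorphism of $\Gamma$, because the argument does not control its effect on the edges between $P$ and $Q$. The next lemma repairs this by changing the graph.

\begin{lemma}\label{lem:adjoin}
Suppose that a transitive group $G$ does not synchronize the fold $e$. Then there is a non-null graph $\Gamma$ with $\langle G,\sigma\rangle\le\Aut(\Gamma)$ and $e\in\End(\Gamma)$.
\end{lemma}

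\begin{proof}
By Lemma~\ref{lem:graph}, $\langle G,e\rangle$ consists of endomorphisms of some non-null graph. This graph is regular, since $G$ is transitive, so $e'$ is also an endomorphism of it. Therefore $M=\langle G,e,e'\rangle$ contains no constant map. Let $V$ be a subspace as in Lemma~\ref{lem:linear} for $M$.

For each $x\in X$, the points $xe$ and $xe'$ are the points $x$ and $x\sigma$ in some order. Hence
\[
\sigma^*v=e^*v+(e')^*v-v\qquad\text{for all }v\in\R^X.
\]
It follows that $\sigma^*V\subseteq V$. By Lemma~\ref{lem:linear}, the monoid $\langle G,e,\sigma\rangle$ contains no constant map. Now apply Lemma~\ref{lem:graph} to this monoid.
\end{proof}

A \emph{symmetric fold} of a graph $\Gamma$ is a fold which is an endomorphism of $\Gamma$ and whose involution is an automorphism of $\Gamma$. Let $e$ be such a fold, and let $A$ be the adjacency matrix of $\Gamma$. Define a matrix $B$, with rows and columns indexed by $Q$, by
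\[
B(q,q')=A(q,q')-A(q,q'\sigma).
\]

\begin{lemma}\label{lem:connected}
The matrix $B$ is the adjacency matrix of a graph $\Theta$ on $Q$. If $e$ moves as few points as possible among the symmetric folds of $\Gamma$, then $\Theta$ is connected.
\end{lemma}

\begin{proof}
If $q\sim q'\sigma$, then applying $e$ gives $q\sim q'$. So the entries of $B$ are $0$ or $1$, and its diagonal is zero. Since $\sigma$ is an automorphism of order $2$, we have $A(q,q'\sigma)=A(q\sigma,q')$, and so $B$ is symmetric.

Let $C$ be a connected component of $\Theta$, and put $K=C\cup C\sigma$. We claim that
\begin{equation}\label{eq:outside}
A(x,y)=A(x\sigma,y)\qquad\text{for all }x\in K\text{ and }y\notin K.
\end{equation}
If $y\in Z$, this holds because the automorphism $\sigma$ fixes $y$. Otherwise $x\in\{q,q\sigma\}$ and $y\in\{q',q'\sigma\}$, where $q\in C$ and $q'\in Q\setminus C$. Then $B(q,q')=0$, and so
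\[
A(q\sigma,q'\sigma)=A(q,q')=A(q,q'\sigma)=A(q\sigma,q').
\]
This proves (\ref{eq:outside}).

Let $e_C$ and $\sigma_C$ be the maps that agree with $e$ and $\sigma$, respectively, on $K$, and fix every point outside $K$. Then $e_C$ is a fold with involution $\sigma_C$. Both maps send edges to edges. For an edge inside $K$ this is inherited from $e$ and $\sigma$, an edge outside $K$ is fixed, and for an edge with exactly one end in $K$ it follows from (\ref{eq:outside}). So $e_C$ is a symmetric fold of $\Gamma$ which moves $|C|$ points. Minimality gives $C=Q$.
\end{proof}

\section{The main result}

We first identify the involution of a minimal symmetric fold as a Euclidean reflection.

\begin{lemma}\label{lem:reflection}
Let $\Gamma$ be a non-null vertex-primitive graph, and let $U$ be as in Lemma~\ref{lem:embed}. Suppose that $e$ is a symmetric fold of $\Gamma$ which moves as few points as possible. Then there is a unit vector $\alpha\in U$ such that $\sigma$ acts on $U$ as $s_\alpha$, and
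\[
xe=\begin{cases}x\sigma&\text{if }\alpha(x)<0,\\ x&\text{if }\alpha(x)\ge0.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the second largest eigenvalue of $A$, and let
\[
L=\{v\in\R^X:v\sigma=-v\}.
\]
The space $L$ is $A$-invariant, since $A$ commutes with $\sigma$. A function in $L$ vanishes on $Z$, and restriction to $Q$ is an isomorphism from $L$ to $\R^Q$. For $v\in L$ and $q\in Q$,
\[
(Av)(q)=\sum_{q'\in Q}\bigl(A(q,q')-A(q,q'\sigma)\bigr)v(q').
\]
So this isomorphism identifies the action of $A$ on $L$ with that of $B$ on $\R^Q$.

Every function in $L$ is orthogonal to the constants. Hence every eigenvalue of $B$ is at most $\lambda$. On the other hand, $\sigma$ acts non-trivially on $U$ by Lemma~\ref{lem:embed}(b), and its $(-1)$-eigenspace there is $U\cap L$. Thus $U\cap L\ne0$, and $\lambda$ is the largest eigenvalue of $B$.

By Lemma~\ref{lem:connected} and the Perron--Frobenius theorem, $U\cap L$ is spanned by a single unit vector $\alpha$ which is positive on $Q$. Since $\alpha\in L$, it is negative on $P$ and zero on $Z$. This gives the formula for $e$. Finally, $\sigma$ acts on $U$ as an orthogonal involution whose $(-1)$-eigenspace is $\R\alpha$, that is, as $s_\alpha$.
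\end{proof}

\begin{theorem}\label{thm:symmetric}
A non-null vertex-primitive graph has no symmetric fold.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ is such a graph and has a symmetric fold. Choose one, $e$, which moves as few points as possible. Let $H$, $U$ and $\theta$ be as in Lemma~\ref{lem:embed}, and let $\alpha$ be as in Lemma~\ref{lem:reflection}. Put
\[
\Phi=\{\alpha h:h\in H\}.
\]
For each $\beta\in\Phi$, choose $h\in H$ with $\beta=\alpha h$, and set $\sigma_\beta=h^{-1}\sigma h$ and $e_\beta=h^{-1}eh$. Then $\sigma_\beta\in H$ acts on $U$ as $s_\beta$. Also $e_\beta\in\End(\Gamma)$, and it sends $y$ to $y\sigma_\beta$ if $\beta(y)<0$ and fixes $y$ otherwise. By Lemma~\ref{lem:embed}(a),
\begin{equation}\label{eq:push}
\theta(ye_\beta)=\theta(y)-2\min\{\beta(y),0\}\,\beta\qquad\text{for all }y\in X.
\end{equation}

The finite set $\Phi$ is $H$-invariant, so it is invariant under each $s_\beta$. As $H$ is faithful on $U$, we may identify the reflection group $W=\langle s_\beta:\beta\in\Phi\rangle$ with the normal closure of $\sigma$ in $H$. A non-trivial normal subgroup of a primitive group is transitive. Hence $\theta(X)$ is a single $W$-orbit.

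Choose $c\in U$ orthogonal to no member of $\Phi$, and define $\Phi^+$ and $D$ as in Theorem~\ref{thm:chamber}. Among all $m\in\End(\Gamma)$, take one which maximizes
\[
F(m)=\sum_{x\in X}\langle\theta(xm),c\rangle .
\]
For $\beta\in\Phi^+$, equation (\ref{eq:push}) gives
\[
F(me_\beta)-F(m)=-2\langle\beta,c\rangle\sum_{x\in X}\min\{\beta(xm),0\}.
\]
The left side is at most $0$, and $\langle\beta,c\rangle>0$. Therefore $\beta(xm)\ge0$ for every $x\in X$. Since $\beta(xm)=\langle\theta(xm),\beta\rangle$, we conclude that $\theta(Xm)\subseteq D$.

By Theorem~\ref{thm:chamber}, the orbit $\theta(X)$ has only one point in $D$. As $\theta$ is injective, $m$ is constant. But a non-null graph has no constant endomorphism, and this contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be primitive, and suppose that it does not synchronize the fold $e$. The graph provided by Lemma~\ref{lem:adjoin} is non-null and vertex-primitive, and $e$ is a symmetric fold of it. This contradicts Theorem~\ref{thm:symmetric}.

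Conversely, let $G$ be transitive and imprimitive, and take distinct points $p,q$ in one class of a non-trivial $G$-invariant partition. The fold which sends $p$ to $q$ and fixes all other points is an endomorphism of the complete multipartite graph defined by this partition. So is every element of $G$. By Lemma~\ref{lem:graph}, $G$ does not synchronize this fold.
\end{proof}

\section{Some consequences}

The first consequence extends the theorem to some maps that are not idempotent.

\begin{cor}\label{cor:regular}
Let $G$ be primitive, and let $t$ be a non-invertible map whose kernel classes have at most two points. If $Xtg$ is a section for the kernel of $t$ for some $g\in G$, then $G$ synchronizes $t$. In particular this holds if $t$ and $t^2$ have the same rank.
\end{cor}

\begin{proof}
The map $tg$ has the same kernel as $t$ and permutes its own image $Xtg$. So some power of $tg$ is an idempotent with that kernel. This idempotent is a fold, and it lies in $\langle G,t\rangle$. The last statement is the case $g=1$.
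\end{proof}

As observed in \cite{abc}, a word in $G$ and $e$ can be rewritten as a product of $G$-conjugates of $e$ followed by a permutation. So the permutations themselves need not be transitions of the automaton.

\begin{cor}
If $G$ is primitive and $e$ is a fold, then the $G$-conjugates of $e$ generate a constant map.
\end{cor}

We turn to graphs. Recall that the \emph{core} of $\Gamma$ is an induced subgraph onto which $\Gamma$ retracts and all of whose endomorphisms are automorphisms \cite[Chapter 6]{gr}.

\begin{cor}\label{cor:core}
Let $\Gamma$ be a non-null vertex-primitive graph on $n$ vertices. Every retraction of $\Gamma$ onto a proper subgraph has a fibre of size at least $3$. In particular, either $\Gamma$ is a core, or its core has at most $n/3$ vertices.
\end{cor}

\begin{proof}
A retraction onto a proper subgraph with fibres of size at most $2$ is a fold. Such a fold would not be synchronized by $H=\Aut(\Gamma)$, contrary to Theorem~\ref{main}.

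Now let $e$ be a retraction onto a core with vertex set $Y\ne X$. For $h\in H$, the map $he$ restricts to an endomorphism of the core, and so permutes $Y$. Thus every $Yh$ is a section for the kernel of $e$. For a kernel class $T$, the average of $|Yh\cap T|$ over $h\in H$ is $|Y||T|/n$, and so $|T|=n/|Y|$. By the first part, $n/|Y|\ge3$.
\end{proof}

The last consequence is a statement about permutations alone.

\begin{cor}
Let $G$ be primitive, let $\Gamma$ be a non-null $G$-invariant graph, and let $g\in G$. Delete the fixed points of $g$ from $\Gamma$. Then $g$ maps each connected component of the remaining graph to itself.
\end{cor}

\begin{proof}
Suppose that $C$ is a component with $Cg\ne C$, so that $C\cap Cg=\emptyset$. The map $e$ which agrees with $g$ on $C$ and fixes all other points is a fold. Every neighbour of a point of $C$ either lies in $C$ or is fixed by $g$. So $e$ acts as $g$ on each edge that meets $C$, and it fixes all other edges. Hence $e\in\End(\Gamma)$, contradicting Corollary~\ref{cor:core}.
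\end{proof}

\section{Examples}

\paragraph{Classes of size three}
Let $X=\mathbb{F}_3^m$ with $m\ge2$, and join two distinct vectors when they agree in at least one coordinate. This graph admits the primitive group $S_3\wr S_m$ in its product action. The hyperplane $x_1=0$ is a clique, and the cosets of $\langle(1,\ldots,1)\rangle$ are independent sets. So
\[
x\mapsto x-x_1(1,\ldots,1)
\]
is a retraction onto a complete graph, and all its kernel classes have size $3$. Thus Theorem~\ref{main} fails for classes of size $3$, and the bound $n/3$ in Corollary~\ref{cor:core} is attained for every $n=3^m$ with $m\ge2$.

\paragraph{Edges of a cube}
Let $\Gamma$ be the line graph of the $m$-dimensional cube, with $m\ge3$, so that $n=m2^{m-1}$. Send each edge of the facet $x_1=1$ to the corresponding edge of the facet $x_1=0$, and fix all other edges. This is a symmetric fold of $\Gamma$, of rank $n/2+2^{m-2}$.

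The graph is connected and vertex-transitive, and distinct vertices have distinct neighbourhoods. So these consequences of primitivity, on which earlier arguments rely, are not enough to exclude folds. Here the normal closure of $\sigma$ is the group generated by the $m$ coordinate flips. It is intransitive, its orbits being the parallel classes of edges.

\paragraph{Shifting}
Let $S_m$ act on the $k$-subsets of $\{1,\ldots,m\}$, where $1\le k<m/2$. For $i<j$, consider the map that replaces $j$ by $i$ in every set containing $j$ but not $i$. This is the shifting operation of extremal set theory. It is a fold, of rank $\binom mk-\binom{m-2}{k-1}$, and its involution is induced by the transposition $(i\,j)$.

Repeated shifting takes every $k$-set to $\{1,\ldots,k\}$, whose characteristic vector is the only one of weight $k$ in the chamber $u_1\ge\cdots\ge u_m$. The proof of Theorem~\ref{thm:symmetric} shows that the conjugates of a minimal symmetric fold of a vertex-primitive graph would have to behave in just this way.

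\section{Problems}

We used the hypothesis that $e$ is idempotent in Lemma~\ref{lem:opposite}, to compare the points missed by $e$ with the points that it covers twice. For a general map we know of no substitute for this comparison.

\begin{prob}
Does a primitive group synchronize every non-invertible map whose kernel classes have at most two points?
\end{prob}

When an idempotent has a class of size at least $3$, the degree count no longer forces equality, and there is no natural involution. In the first example above, no kernel class is a singleton.

\begin{prob}
Does a primitive group of degree $n$ synchronize every idempotent of rank strictly between $n/2$ and $n$? Does it synchronize every non-invertible idempotent with a singleton kernel class?
\end{prob}

Corollary~\ref{cor:core} suggests that the true threshold may be lower than the one in Conjecture~\ref{conj}.

\begin{prob}
Is there a primitive group of degree $n$ which fails to synchronize a non-invertible map of rank greater than $n/3$?
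\end{prob}

Our proof is by contradiction, so it does not produce a reset word.

\begin{prob}
Given generators for a primitive group of degree $n$ and a fold, is there always a reset word of length at most $(n-1)^2$, as the \v Cern\'y conjecture predicts?
\end{prob}

\begin{thebibliography}{99}

\bibitem{abc} J. Ara\'ujo, W. Bentz and P. J. Cameron, Groups synchronizing a transformation of non-uniform kernel, \emph{Theoret. Comput. Sci.} 498 (2013), 1--9.

\bibitem{abcrs} J. Ara\'ujo, W. Bentz, P. J. Cameron, G. Royle and A. Schaefer, Primitive groups, graph endomorphisms and synchronization, \emph{Proc. London Math. Soc.} (3) 113 (2016), 829--867.

\bibitem{ac} J. Ara\'ujo and P. J. Cameron, Primitive groups synchronize non-uniform maps of extreme ranks, \emph{J. Combin. Theory Ser. B} 106 (2014), 98--114.

\bibitem{acs} J. Ara\'ujo, P. J. Cameron and B. Steinberg, Between primitive and $2$-transitive: synchronization and its friends, \emph{EMS Surv. Math. Sci.} 4 (2017), 101--184.

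\bibitem{cam} P. J. Cameron, Synchronizing groups and weakly perfect graphs: a survey, arXiv:2609.12811.

\bibitem{ck} P. J. Cameron and P. A. Kazanidis, Cores of symmetric graphs, \emph{J. Aust. Math. Soc.} 85 (2008), 145--154.

\bibitem{cl} D. Conlon and J. Lee, Finite reflection groups and graph norms, \emph{Adv. Math.} 315 (2017), 130--165.

\bibitem{dav} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem{god} C. D. Godsil, Graphs, groups and polytopes, in \emph{Combinatorial Mathematics}, Lecture Notes in Math. 686, Springer, 1978, 157--164.

\bibitem{gr} C. Godsil and G. Royle, \emph{Algebraic Graph Theory}, Springer, 2001.

\bibitem{hum} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{neu} P. M. Neumann, Primitive permutation groups and their section-regular partitions, \emph{Michigan Math. J.} 58 (2009), 309--322.

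\bibitem{rob13} D. E. Roberson, Cores of vertex transitive graphs, \emph{Electron. J. Combin.} 20(2) (2013), P45.

\bibitem{rob19} D. E. Roberson, Homomorphisms of strongly regular graphs, \emph{Algebr. Comb.} 2 (2019), 481--497.

\bibitem{rys} I. K. Rystsov, Quasioptimal bound for the length of reset words for regular automata, \emph{Acta Cybernet.} 12 (1995), 145--152.

\bibitem{sv} P. Spiga and G. Verret, Vertex-primitive digraphs having vertices with almost equal neighbourhoods, arXiv:1501.05046.

\end{thebibliography}

\end{document}
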